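\documentclass[a4paper,11pt]{amsart}
\usepackage{amsmath,amssymb}
\usepackage[colorlinks=true,linkcolor=blue,citecolor=red]{hyperref}

\newcommand{\C}{{\mathbb C}}
\newcommand{\Q}{{\mathbb Q}}
\newcommand{\R}{{\mathbb R}}
\newcommand{\Z}{{\mathbb Z}}
\newcommand{\sE}{{\mathcal E}}
\newcommand{\sO}{{\mathcal O}}
\newcommand{\sW}{{\mathcal W}}
\newcommand{\Pos}{{\mathcal C}}
\newcommand{\Posb}{\overline{\mathcal C}}
\newcommand{\Mov}{\operatorname{Mov}}
\newcommand{\Amp}{\operatorname{Amp}}
\newcommand{\NS}{\operatorname{NS}}
\newcommand{\ratl}{\dashrightarrow}
\newcommand{\eps}{\varepsilon}

\newtheoremstyle{citing}{}{}{\itshape}{}{\bfseries}{\textbf{.}}{.5em}{\thmnote{#3}}
\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{example}[theorem]{Example}
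\theoremstyle{citing}
\newtheorem*{custom}{}
\numberwithin{equation}{section}

\title[The length of the LMMP for symplectic varieties]{On the length of the log minimal model program for symplectic varieties}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Let $X$ be a projective irreducible symplectic manifold and $\Delta$ an effective $\R$-divisor whose components have degree at most $d$. We prove that every log-MMP for $(X,\Delta)$ stops after $O(\sqrt d)$ steps, and that the exponent is optimal in every even dimension at least four. For each $X$ we determine whether the maximal length is bounded, grows like $\log d$, or grows like $\sqrt d$. The upper bound extends to singular symplectic varieties, and we characterize the pseudo-effective $\R$-divisors for which termination holds.
\end{abstract}

\maketitle

\section{Introduction}\label{sec intro}

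Once a minimal model program (MMP) is known to terminate, one would like to know how long it can run. In higher dimension very little is known about this, because the usual proofs of termination argue by contradiction from an infinite sequence of flips.

Symplectic varieties were among the first for which termination was proved in all dimensions. Matsushita and Zhang \cite{MZ} treated sequences of flops of smooth ones. Lehn and Pacienza \cite{LP} proved that every log-MMP for a log-canonical pair on a projective irreducible symplectic manifold terminates. This was extended to primitive symplectic varieties with terminal hyperquotient singularities in \cite{LMPb} and to Enriques manifolds in \cite{DRTX}. These results rest on Shokurov's criterion \cite{Sho} in terms of minimal log discrepancies. The restriction on the singularities in \cite{LMPb} is there to ensure lower semi-continuity of these invariants, of which a general proof has now been announced by Landi \cite{Lan}. None of this bounds the number of steps. For klt pairs of general type or with big boundary, Han, Liu and Zhuang \cite{HLZ} obtained bounds in dimension at most five. Hashizume \cite{Has} has recently shown that in any dimension the number of steps is bounded by a constant depending on the pair; see also Hu and Huang \cite{HH}.

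In this paper we find the optimal dependence on the divisor in the symplectic case, with no bigness assumption. The \emph{degree} of a prime divisor $G$ on a $2n$-dimensional variety with an ample Cartier divisor $H$ is $H^{2n-1}\cdot G$. We say that a projective primitive symplectic variety $X$ satisfies $(*)$ if
\begin{equation}\tag{$*$}
\parbox{0.82\textwidth}{a $\Q$-factorial terminalization $Y$ of $X$ is an irreducible symplectic manifold or has $b_2(Y)\geq 5$.}
\end{equation}
In particular, all projective irreducible symplectic manifolds satisfy $(*)$.

\begin{custom}[Theorem \ref{thm main}]
Let $X$ be a projective primitive symplectic variety satisfying $(*)$. There is a constant $C$ with the following property. Let $H$ be an ample Cartier divisor, let $d\geq1$, and let $\Delta$ be an effective $\R$-Cartier divisor whose components have degree at most $d$. Then every log-MMP for $(X,\Delta)$ terminates in a minimal model after at most $C\sqrt d$ steps. If $Y$ is smooth and $b_2(Y)\geq5$, then $C$ depends only on the deformation type of $Y$.
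\end{custom}

The bound involves neither the coefficients of $\Delta$ nor the number of its components. We allow non-extremal contractions, and $X$ need not be $\Q$-factorial. By \cite[Corollary 1.3]{EM}, which combines \cite{EFGMS} with the proof of the SYZ conjecture in \cite{EM,OAI}, there are finitely many deformation types of irreducible symplectic manifolds with $b_2\geq5$ in each dimension. This has the following consequence; the cited preprints are needed for nothing else.

\begin{corollary}
For irreducible symplectic manifolds with $b_2\geq5$, the constant $C$ can be chosen to depend only on the dimension.
\end{corollary}

Our second result shows that the square root cannot be improved, and it gives the true order of growth on every manifold. By a \emph{model} we mean a marked minimal model. The \emph{flop graph} of $X$ has the models as vertices and the flops as edges. Let $\ell(d)$ be the maximal length of a log-MMP for $(X,\Delta)$, taken over all $\Delta$ as above, with $H$ fixed.

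\begin{custom}[Theorem \ref{thm growth}]
For a projective irreducible symplectic manifold $X$, exactly one of the following holds as $d\to\infty$.
\begin{enumerate}
\item The flop graph has finite diameter, and $\ell(d)$ is bounded.
\item The flop graph has infinite diameter, every non-zero isotropic class in $\NS(X)$ is nef on only finitely many models, and $\ell(d)\asymp\log d$.
\item Some non-zero isotropic class in $\NS(X)$ is nef on infinitely many models, and $\ell(d)\asymp\sqrt d$.
\end{enumerate}
All three cases occur, and the last one occurs in every even dimension at least four.
\end{custom}

Finally, we determine how far the effectivity of $\Delta$ can be relaxed.

\begin{custom}[Theorem \ref{thm psef}]
Let $X$ satisfy $(*)$, let $\Delta$ be a pseudo-effective $\R$-Cartier divisor, and let $P$ be the positive part of its pull-back to $Y$. If $P$ is nef on some model of $Y$, then the lengths of all $\Delta$-MMPs are bounded. Otherwise no $\Delta$-MMP terminates, and this can only happen if $P$ is isotropic and spans an irrational ray.
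\end{custom}

The proofs make no use of minimal log discrepancies. We work instead with the wall-and-chamber decomposition of the positive cone, due to Markman \cite{Mar11}, Amerik and Verbitsky \cite{AV15,AV17,AV20} and Mongardi \cite{Mon}, and in the singular case to Lehn, Mongardi and Pacienza \cite{LMPa,LMPb}. That birational maps factor into wall-crossings is well known, see \cite{ASV}. Markman and Yoshioka \cite{MY} showed that only finitely many walls meet a rational polyhedral subcone of the closed positive cone, and Proposition \ref{prop count} is a sharp quantitative form of their result.

The main difficulty is that an effective class may lie outside the positive cone, so that infinitely many walls may separate it from $H$. We show that an MMP can reach only few of them. The reflections in the components of the negative part of $\Delta$ generate a finite group $W_\sE$, and every wall that is crossed meets the convex hull of $P$ and of the orbit $W_\sE H$. This remains true after divisorial contractions. Section \ref{sec walls} collects the facts about walls that we need, Section \ref{sec count} counts walls, Section \ref{sec term} bounds the length of the MMP, and Section \ref{sec growth} determines its growth.

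If $b_2(Y)=3$, the Picard number is one and the MMP has no steps. The one case of primitive symplectic varieties that we do not settle is thus that of a singular $Y$ with $b_2(Y)=4$. For smooth $Y$ with $b_2(Y)=4$ we do not prove that $C$ is uniform in families.

\section{Walls}\label{sec walls}

\subsection{Notations and conventions}\label{notations}
We work over $\C$. A \emph{projective primitive symplectic variety} is a normal projective variety $X$ with canonical singularities and $H^1(\sO_X)=0$, such that $H^0(X_{\rm reg},\Omega^2)$ is spanned by a symplectic form. Throughout, $X$ is such a variety, of dimension $2n$ and satisfying $(*)$, and $\pi:Y\to X$ is a $\Q$-factorial terminalization \cite[Corollary 1.4.3]{BCHM}.

Let $\Lambda$ be the N\'eron--Severi group of $Y$ modulo torsion and $\rho$ its rank. We write $q$ for the Beauville--Bogomolov--Fujiki form and $(\ ,\ )$ for the associated integral bilinear form. On $\Lambda$ it has signature $(1,\rho-1)$. There is a constant $c_Y>0$ such that
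\begin{equation}\label{eq fujiki}
x^{2n-1}\cdot y=c_Y\,q(x)^{n-1}(x,y).
\end{equation}
Let $\Pos\subset\Lambda_\R$ be the positive cone and $\Mov\subset\Posb$ the \emph{closed} movable cone. As $Y$ is $\Q$-factorial and its class group is finitely generated, there is an integer $\iota\geq1$ such that $\iota G\in\Lambda$ for all Weil divisors $G$. A prime divisor $E$ is \emph{exceptional} if $q(E)<0$. The primitive vector $r_E\in\Lambda$ on its ray is called a \emph{root}, and $s_E$ is the reflection in $r_E$.

A \emph{model} of $Y$ is a projective $\Q$-factorial terminal variety $Y'$ with $K_{Y'}\sim0$ together with a birational map $Y\ratl Y'$, up to compatible isomorphism. This map is an isomorphism in codimension one and identifies $N^1(Y')$ isometrically with $\Lambda_\R$. Moreover, $Y'$ is a locally trivial deformation of $Y$, so it is smooth if $Y$ is; see \cite{Nam} and \cite[Theorem 6.16]{BL}.

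Let $\Delta=\Delta_0$ be a pseudo-effective $\R$-Cartier divisor on $X=X_0$. A \emph{step} of a $\Delta$-MMP is a diagram
\[
X_i\longrightarrow Z_i\longleftarrow X_{i+1}
\]
of birational morphisms of normal projective varieties with the following properties. The first morphism is not an isomorphism, and $-\Delta_i$ is ample over $Z_i$. The second one contracts no divisor, and the push-forward $\Delta_{i+1}$ of $\Delta_i$ is $\R$-Cartier and ample over $Z_i$. The step is \emph{small} if $X_i\to Z_i$ contracts no divisor, and \emph{extremal} if $\rho(X_i/Z_i)=1$. A \emph{$\Delta$-MMP} is a sequence of steps which is either infinite or ends with $\Delta_i$ nef.

Each $X_i$ has $K_{X_i}\sim0$. Its singularities are canonical, because the volume form is regular on every resolution. Hence every log-MMP for a pair $(X,\Delta)$ is a $\Delta$-MMP, and no assumption on the singularities of the pair is needed.

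If $\Delta_i$ is not nef, an extremal step exists. Indeed, for a small ample class $A$ the big class $\Delta_i+A$ is not nef, and a positive multiple of it is represented by a klt boundary $G$. Contract a $G$-negative extremal ray and take the relative log-canonical model, which exists by \cite{BCHM}. Over $Z_i$, the divisor $\Delta_i$ is $\R$-linearly equivalent to a positive multiple of $G$, so this is a step for $\Delta_i$.

\subsection{The chamber decomposition}
Let $\Gamma\subset{\rm O}(\Lambda)$ be the image of the group of locally trivial Hodge monodromy operators, and $\Gamma_0\subset\Gamma$ the image of ${\rm Bir}(Y)$. Let $\sW=-\sW\subset\Lambda$ be the $\Gamma$-invariant set of primitive wall divisors, also called MBM classes. We call its elements \emph{walls}, and often regard a wall $\lambda$ as the linear form $(\lambda,\cdot)$. A \emph{chamber} is a connected component of $\Pos\setminus\bigcup_{\lambda\in\sW}\lambda^\perp$.

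\begin{theorem}\label{thm known}
There are integers $M,\kappa\geq1$ such that the following hold.
\begin{enumerate}
\item\label{k mov} Distinct prime divisors pair non-negatively. The cone $\Mov$ consists of the classes in $\Posb$ that are non-negative on all roots, and it is the closure of the union of the ample cones of the models.
\item\label{k zar} A pseudo-effective class has a unique decomposition $D=P+N$ with $P\in\Mov$ and $(P,N)=0$, where $N$ is an effective divisor whose components have negative definite Gram matrix. If $D$ is an effective divisor, then $N\leq D$.
\item\label{k weyl} The reflections $s_E$ generate a normal subgroup $W$ of $\Gamma$, and the $W$-translates of the interior of $\Mov$ are pairwise disjoint.
\item\label{k chamber} The ample cone of each model is a chamber, and the roots are walls.
\item\label{k bound} Every wall satisfies $-M\leq q(\lambda)<0$.
\item\label{k eichler} If $e\in\Lambda$ is isotropic and $v\in\kappa(\Lambda\cap e^\perp)$, then $\Gamma$ contains the transvection
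\[
T_{e,v}(x)=x+(x,e)v-(x,v)e-\tfrac12q(v)(x,e)e.
\]
\item\label{k cone} The $\Gamma_0$-translates of some rational polyhedral cone $\Pi\subset\Mov$ cover the convex hull of $\Mov\cap\Lambda_\Q$.
\end{enumerate}
If $Y$ is smooth and $b_2(Y)\geq5$, then $M$ and $\kappa$ can be chosen to depend only on the deformation type.
\end{theorem}
\begin{proof}
For smooth $Y$, items \eqref{k mov} and \eqref{k zar} are in \cite[\S4]{Bou} and \cite[\S\S5--6]{Mar11}. Items \eqref{k weyl} and \eqref{k cone} are \cite[Theorems 6.18 and 6.25]{Mar11}, and \eqref{k chamber} is in \cite[Theorem 1.19]{AV15} and \cite{Mon}. Item \eqref{k bound} is proved for $b_2\geq5$ in \cite{AV17,AV20}, uniformly in the deformation type. For singular $Y$, see \cite{KMPP}, \cite[Theorem 1.2, Proposition 5.8, Theorem 5.12 and \S7]{LMPa} and \cite[\S3, \S5]{LMPb}.

If $b_2\geq5$, the monodromy group has finite index $I$ in the orthogonal group of $H^2(Y,\Z)$ modulo torsion \cite[Theorem 8.2]{BL}. For $v\in\Lambda\cap e^\perp$ the map $T_{e,2v}$ is an integral Hodge isometry, and $T_{e,2v}^k=T_{e,2kv}$. So \eqref{k eichler} holds with $\kappa=2\cdot I!$.

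It remains to prove \eqref{k bound} and \eqref{k eichler} for smooth $Y$ with $b_2\leq4$. Then $\rho\leq2$, so all the $T_{e,v}$ are trivial. If there is a wall, then $\rho=2$ and $b_2=4$. Choose a primitive $h\in H^2(Y,\Z)$ orthogonal to $\Lambda$; it has $q(h)>0$. Consider the marked deformations of $Y$ on which $h$ is ample. They exist by the surjectivity of the period map and the projectivity criterion \cite{Huy}. Their periods lie in a component $\mathcal D$ of the period domain of $h^\perp$, which is a disc. By \cite[Theorem 1.10]{Mar11} they fill a Zariski open subset of a quasi-projective curve $\mathcal D/G$, where $G$ is an arithmetic group of isometries.

A wall $\lambda$ is orthogonal to exactly one point of $\mathcal D$, and this point determines $\pm\lambda$. It is not one of the above periods. Indeed, a wall remains a wall on each deformation where it has type $(1,1)$ by \cite[Theorem 1.3]{Mon}, and there it cannot be orthogonal to an ample class. So the walls lie in finitely many $G$-orbits, and their squares are bounded.
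\end{proof}

By \eqref{k bound} the hyperplanes $\lambda^\perp$ are locally finite in $\Pos$. By \eqref{k mov} and \eqref{k chamber}, every chamber that meets $\Mov$ is the ample cone of a model. Until the end of Section \ref{sec term}, the letter $C$ denotes positive constants depending only on $\rho$, $M$, $\kappa$, $\iota$ and $c_Y$.

\subsection{Elementary properties of walls}
Let $m$ be the least positive integer with $m^2>6M$.

\begin{lemma}\label{lemma congruence}
If two walls satisfy $\lambda\equiv\lambda'\bmod m\Lambda$ and $|(\lambda,\lambda')|\leq2M$, then $q(\lambda-\lambda')=0$. Distinct walls orthogonal to the same point of $\Pos$ are incongruent modulo $m\Lambda$, so there are at most $m^\rho$ of them.
\end{lemma}
\begin{proof}
The integer $q(\lambda-\lambda')$ is divisible by $m^2$ and has absolute value at most $6M$. For the second claim, note that $q$ is negative definite on $x^\perp$ for $x\in\Pos$. Walls in $x^\perp$ therefore have $|(\lambda,\lambda')|\leq M$, and $q(\lambda-\lambda')=0$ forces $\lambda=\lambda'$.
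\end{proof}

We call a finite set $\sE$ of prime divisors \emph{negative} if its Gram matrix is negative definite. Then $|\sE|<\rho$. The group $W_\sE$ generated by the $s_E$ with $E\in\sE$ is a finite subgroup of ${\rm GL}_\rho(\Z)$, so its order is at most $3^{\rho^2}$. The following is a standard argument from the theory of reflection groups.

\begin{lemma}\label{lemma dominant}
Let $\sE$ be negative. Each wall $\lambda$ has a $W_\sE$-conjugate $\lambda^+$ such that $(\lambda^+,E)\geq0$ for all $E\in\sE$ and $(\lambda^+,x)\leq(\lambda,x)$ for all $x\in\Mov$.
\end{lemma}
\begin{proof}
If $(\lambda,E)<0$, then $s_E\lambda=\lambda-tE$ with $t>0$. Replacing $\lambda$ by $s_E\lambda$ does not increase its values on $\Mov$, and it strictly decreases its value on an ample class. As the orbit is finite, the process stops.
\end{proof}

For $x\in\Mov\cap\Pos$ and an exceptional prime divisor $E$ we put
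\[
x_E:=\tfrac12(x+s_Ex)=x+\frac{(x,r_E)}{|q(r_E)|}\,r_E.
\]
This class has positive square, is orthogonal to $r_E$ and is non-negative on the other roots. Thus $x_E\in\Mov\cap\Pos$.

\begin{lemma}\label{lemma root}
Let $e\in\Lambda\cap\Posb$ be non-zero and isotropic, and let $r=r_E$ be a root with $(e,r)=0$. Then $0\leq(x,r)\leq\kappa M\,(x,e)$ for all $x\in\Mov$.
\end{lemma}
\begin{proof}
Put $r':=T_{e,-\kappa r}(r)=r+\kappa q(r)e$. The reflection in $r'$ is conjugate to $s_E$ in $\Gamma$, so it is a non-trivial element of $W$ and fixes no interior point of $\Mov$. Hence $r'$ does not change sign on $\Mov$. For an ample class $A$ we have $(r',A_E)=\kappa q(r)(e,A_E)<0$. So $r'\leq0$ on $\Mov$, which gives the upper bound. The lower bound is Theorem \ref{thm known}\eqref{k mov}.
\end{proof}

\section{Counting walls}\label{sec count}

Fix $H\in\Lambda\cap\Mov\cap\Pos$. For $y\in\Posb$ put
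\[
S(y):=\{\lambda\in\sW\mid(\lambda,H)>0>(\lambda,y)\},\qquad s(y):=|S(y)|.
\]
A set of walls is a \emph{pencil} if it has at most one element or is contained in $\lambda+\Z e$, where $e\in\Lambda\cap\Posb$ is primitive and isotropic and $(\lambda,e)=0$. We call $e$ the \emph{direction} of the pencil.

\begin{proposition}\label{prop count}
Assume that either
\begin{enumerate}
\item[(i)] $y=v$ is a non-zero element of $\Lambda\cap\Posb$, or
\item[(ii)] $y=H_E$ and $v=r_E$ for an exceptional prime divisor $E$.
\end{enumerate}
Let $d:=(H,v)$. If $d=0$, then $S(y)$ is empty. Otherwise $s(y)\leq C\sqrt d$, and $S(y)$ is a union of at most $C\log(2d)$ pencils.
\end{proposition}
\begin{proof}
If $d=0$ or if $v$ is proportional to $H$, then $y$ is a positive multiple of $H$ and $S(y)$ is empty. So we may assume that $d\geq1$ and that $H$ and $v$ span a plane $V$. It has signature $(1,1)$, so $\delta:=d^2-q(H)q(v)>0$.

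To $\lambda\in S(y)$ we attach
\[
a:=(\lambda,H),\qquad b:=-(\lambda,v),\qquad t:=a/b,\qquad p:=H+tv.
\]
Here $a$ and $b$ are positive integers, and
\begin{equation}\label{eq pv}
(p,v)=d+t\,q(v)>0.
\end{equation}
In case (i) this is clear. In case (ii) it restates the inequality $(\lambda,H_E)=a-bd/|q(v)|<0$. It follows that
\begin{equation}\label{eq qp}
q(p)=(p,H)+t(p,v)>(p,H)=q(H)+td>0.
\end{equation}
Write $\lambda=u+z$ with $u\in V$ and $z$ in the negative definite space $V^\perp$. We use primes for the data attached to a second wall $\lambda'\in S(y)$. Inverting the Gram matrix of $H,v$ gives
\begin{equation}\label{eq uu}
(u,u')=-\frac{bb'}{\delta}\,(p,p').
\end{equation}

We first bound $ab$. By \eqref{eq pv} and \eqref{eq qp} we have $\delta<d^2+q(H)d/t<q(p)\,d/t$. Therefore $M\geq-q(u)=b^2q(p)/\delta>b^2t/d$, that is,
\begin{equation}\label{eq ab}
ab<Md.
\end{equation}

Next suppose that $t\leq t'\leq4t$. By \eqref{eq pv} and \eqref{eq qp},
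\[
0<(p,p')=(p,H)+t'(p,v)\leq4q(p),\qquad (p,p')=(p',H)+t(p',v)\leq q(p').
\]
So \eqref{eq uu} gives $|(u,u')|\leq2\sqrt{q(u)q(u')}$. We also have $|(z,z')|\leq\sqrt{q(z)q(z')}$. All four squares are non-positive, and the Cauchy--Schwarz inequality yields
\begin{equation}\label{eq 2M}
|(\lambda,\lambda')|\leq2\sqrt{q(\lambda)q(\lambda')}\leq2M.
\end{equation}

Partition $S(y)$ according to the integer $j$ with $4^j\leq t<4^{j+1}$, the class of $\lambda$ modulo $m\Lambda$, and the value of $q(\lambda)$. For each $j$ there are at most $Mm^\rho$ parts. By \eqref{eq ab} we have $(Md)^{-1}<t<Md$, so at most $C\log(2d)$ values of $j$ occur.

By \eqref{eq 2M} and Lemma \ref{lemma congruence}, all differences of elements of one part are isotropic. These differences then span a totally isotropic subspace, which has dimension at most one. So a part with more than one element lies in $\lambda+\Z e$ for a primitive isotropic $e\in\Posb$. As $q$ is constant on the part, $(\lambda,e)=0$. Thus every part is a pencil.

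It remains to bound the size of a part. The function $a$ is injective on it, since $(e,H)>0$. If $j<0$, then $a^2=t\cdot ab<4^{j+1}Md$, and the part has at most $2^{j+1}\sqrt{Md}$ elements. If $j\geq0$, then $b^2=ab/t<4^{-j}Md$, and the part has at most $2^{-j}\sqrt{Md}$ elements provided that $b$ is injective on it.

Suppose that $b$ is not injective, so that $(e,v)=0$. In case (i) this would force $v\in\R e$ and $b=0$, which is absurd. In case (ii), Lemma \ref{lemma root} gives $(H,e)\geq d/(\kappa M)$. The values of $a$ on the part lie between $0$ and $Md$ and differ by multiples of $(H,e)$. So the part has at most $\kappa M^2+1$ elements. Summing over all parts, we obtain
\[
s(y)\leq4Mm^\rho\sqrt{Md}+C\log(2d)\leq C\sqrt d.\qedhere
\]
\end{proof}

For $d\geq1$ let $\sigma(d)$ be the maximum of $s(y)$ over all $y\in\Lambda\cap\Mov$ with $(H,y)\leq d$ and all $y=H_E$ with $(H,r_E)\leq d$. Note that all these classes $y$ lie in $\Mov$. The function $\sigma$ is non-decreasing, and we have shown that
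\begin{equation}\label{eq sigma}
\sigma(d)\leq C\sqrt d.
\end{equation}

For a negative set $\sE$, let $R(\sE)$ be the set of walls that are neither positive on all of $W_\sE H$ nor negative on all of $W_\sE H$.

\begin{lemma}\label{lemma orbit}
We have $|R(\sE)|\leq C\bigl(1+\sum_{E\in\sE}s(H_E)\bigr)$.
\end{lemma}
\begin{proof}
By Lemma \ref{lemma congruence}, at most $|W_\sE|m^\rho$ walls vanish at a point of $W_\sE H$. Any other $\lambda\in R(\sE)$ has opposite signs at $wH$ and $ws_EH$ for some $w\in W_\sE$ and $E\in\sE$. Then one of $\mu=\pm w^{-1}\lambda$ satisfies $(\mu,H)>0>(\mu,s_EH)$. If $(\mu,H_E)<0$, then $\mu\in S(H_E)$. If $(\mu,H_E)>0$, then $-s_E\mu\in S(H_E)$. At most $m^\rho$ walls have $(\mu,H_E)=0$.
\end{proof}

The positive part of an effective divisor need not be rational, and if it is, it may have large denominators. The next result deals with this.

\begin{proposition}\label{prop positive}
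Let $d\geq1$, and let $P\in\Mov$ be the class of an effective $\R$-divisor whose components $G$ satisfy $(H,G)\leq d$. Then $s(P)\leq C(1+\sigma(Cd))$.
\end{proposition}
\begin{proof}
By Carath\'eodory's theorem we may assume that there are $l\leq\rho$ components. Let $v_1,\dots,v_l\in\Lambda$ be the primitive vectors on their rays, so that $(H,v_j)\leq\iota d$. Let $\mathbf G$ be the Gram matrix of the $v_j$. Its off-diagonal entries are non-negative.

We claim that if $\mathbf G$ is not negative definite, then there are integers $0\leq c_j\leq C$, not all zero, with $Q:=\sum c_jv_j\in\Mov$. It suffices to arrange that $(Q,v_j)\geq0$ for all $j$. Indeed, $Q$ is then effective and non-negative on all prime divisors, so it lies in $\Posb$ and in $\Mov$.

If some $q(v_j)\geq0$, take $Q=v_j$. Otherwise all the $v_j$ are roots, and $q(v_j)\geq-M$. If some $(v_i,v_j)\geq M$, take $Q=v_i+v_j$. In the remaining case all entries of $\mathbf G$ lie in $[-M,M]$, which leaves finitely many matrices. By the Perron--Frobenius theorem, the largest eigenvalue of $\mathbf G$, which is non-negative, has an eigenvector with non-negative entries. So the rational cone $\{c\geq0,\ \mathbf Gc\geq0\}$ contains a non-zero integral vector. Choosing one for each matrix proves the claim.

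Subtract from $P$ the largest multiple of $Q$ that keeps all coefficients non-negative. At least one component disappears. Repeating this at most $\rho$ times, we get
\[
P=\sum_kt_kQ_k+N',\qquad t_k>0,\quad Q_k\in\Lambda\cap\Mov,\quad(H,Q_k)\leq Cd,
\]
where $N'$ is effective and its components form a negative set $\sE'$.

Let $\lambda\in S(P)\setminus R(\sE')$, and let $\lambda^+$ be its $W_{\sE'}$-conjugate from Lemma \ref{lemma dominant}. As $\lambda$ is positive on $W_{\sE'}H$, we have $(\lambda^+,H)>0$. Moreover $(\lambda^+,P)\leq(\lambda,P)<0$ and $(\lambda^+,N')\geq0$. Hence $\lambda^+\in S(Q_k)$ for some $k$. This shows that
\[
s(P)\leq|R(\sE')|+|W_{\sE'}|\sum_ks(Q_k),
\]
and Lemma \ref{lemma orbit} finishes the proof.
\end{proof}

\section{Termination}\label{sec term}

We now turn to the main theorem.

\begin{theorem}\label{thm main}
Let $X$ be a projective primitive symplectic variety satisfying $(*)$. There is a constant $C$ such that, for every ample Cartier divisor $H$, every $d\geq1$ and every effective $\R$-Cartier divisor $\Delta$ with components of degree at most $d$, every $\Delta$-MMP terminates in a minimal model after at most $C\sqrt d$ steps. If $Y$ is smooth and $b_2(Y)\geq5$, then $C$ depends only on the deformation type of $Y$.
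\end{theorem}

For the moment let $\Delta$ be any pseudo-effective $\R$-Cartier divisor. We also write $H$ for $\pi^*H$, and we use this class in the definitions of Section \ref{sec count}. Let
\[
D:=\pi^*\Delta=P+N
\]
be the decomposition of Theorem \ref{thm known}\eqref{k zar}, and let $\sE$ be the negative set of components of $N$. The class $P$ is orthogonal to each of them, so it is fixed by $W_\sE$.

Consider a $\Delta$-MMP with steps $X_i\to Z_i\leftarrow X_{i+1}$. A $\Q$-factorial terminalization $Y_i\to X_i$ is a model of $Y$, and we regard $N^1(X_i)$ as a subspace of $\Lambda_\R$ by pull-back to $Y_i$. Equivalently, one pulls back to a common resolution and pushes forward to $Y$. In this way we define in $\Lambda_\R$:
\begin{itemize}
\item the ample cone $F_i$ of $X_i$;
\item the class $D_i$ of $\Delta_i$;
\item the pull-back $B_i$ of an ample class on $Z_i$, which is the same through $X_i$ and through $X_{i+1}$.
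\end{itemize}
Thus $H\in F_0$, and $B_i\in\Mov\cap\Pos$ lies in the closures of both $F_i$ and $F_{i+1}$. By the definition of a step, for $0<\eps\ll1$ we have
\begin{equation}\label{eq step}
B_i-\eps D_i\in F_i,\qquad B_i+\eps D_{i+1}\in F_{i+1}.
\end{equation}

\begin{lemma}\label{lemma faces}
Each wall is positive, negative or identically zero on $F_i$. For each step there is a wall $\lambda_i$ which is positive on $F_i$ and vanishes at $B_i$.
\end{lemma}
\begin{proof}
The cone $F_i$ is open in its span and lies in the nef cone of $Y_i$, on which no wall changes sign. This gives the first claim.

Suppose that every wall vanishing at $B_i$ vanishes on $F_i$, and take $A\in F_i$. By local finiteness, for small $\eps>0$ every wall has the same sign at $B_i-\eps A$ as at $B_i$. So $B_i-\eps A$ lies in the closure of the chamber $\Amp(Y_i)$, and it is nef on $X_i$. But it is negative on the curves contracted by $X_i\to Z_i$, a contradiction.
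\end{proof}

\begin{lemma}\label{lemma zariski}
We have $D_i=P+N_i$ for a divisor $0\leq N_i\leq N$. If the $i$-th step is small, then $D_{i+1}=D_i$. Fewer than $\rho$ steps are not small.
\end{lemma}
\begin{proof}
Let $\sE_i$ be the set of prime divisors contracted by $Y\ratl X_i$, or equivalently by $Y_i\to X_i$. By \eqref{eq fujiki} they are orthogonal to $F_i$, hence to all of $N^1(X_i)$. Their classes are linearly independent by the negativity lemma \cite[Lemma 3.39]{KM}. As $F_i\subset\Pos$, the set $\sE_i$ is negative.

Applying the negativity lemma to each step, we find $D-D_i=G_i$ for an effective divisor $G_i$ supported on $\sE_i$. Write $G_i-N=G^+-G^-$ with $G^\pm$ effective and without common components. Then $G^+$ is supported on $\sE_i$, and $D_i=P-G^++G^-$. Hence
\[
0=(D_i,G^+)=(P,G^+)-q(G^+)+(G^-,G^+)\geq-q(G^+).
\]
So $G^+=0$, and we can take $N_i=N-G_i$.

If the step is small, then $\sE_{i+1}=\sE_i$. The class $D_i-D_{i+1}$ is then both in the span of $\sE_i$ and orthogonal to it, so it vanishes. If the step is not small, then $\sE_{i+1}\supsetneq\sE_i$, and this can happen fewer than $\rho$ times.
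\end{proof}

The following proposition confines the whole MMP to a region determined by $H$, $P$ and $\sE$.

\begin{proposition}\label{prop length}
All the walls $\lambda_i$ belong to $R(\sE)\cup S(P)\cup-S(P)$. The number of steps is at most $C\bigl(1+s(P)+\sum_{E\in\sE}s(H_E)\bigr)$.
\end{proposition}
\begin{proof}
Consider the $W_\sE$-invariant set
\[
\Omega:=\{\lambda\in\sW\mid(\lambda,P)\geq0\text{ and }(\lambda,wH)>0\text{ for all }w\in W_\sE\}.
\]
We show by induction that all its elements are positive on $F_i$ and at $B_i$. They are positive on $F_0$, because $H\in F_0$.

Assume that they are positive on $F_i$, hence non-negative at $B_i$. Suppose that $(\lambda,B_i)=0$ for some $\lambda\in\Omega$. The conjugate $\lambda^+$ from Lemma \ref{lemma dominant} also lies in $\Omega$, so
\[
0\leq(\lambda^+,B_i)\leq(\lambda,B_i)=0.
\]
As $\lambda^+$ is positive on $F_i$, \eqref{eq step} implies $(\lambda^+,D_i)<0$. On the other hand, Lemma \ref{lemma zariski} gives
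\[
(\lambda^+,D_i)=(\lambda^+,P)+(\lambda^+,N_i)\geq0.
\]
This contradiction shows that all elements of $\Omega$ are positive at $B_i$. Since $B_i$ is in the closure of $F_{i+1}$, they are positive on $F_{i+1}$ by Lemma \ref{lemma faces}. This completes the induction.

As $(\lambda_i,B_i)=0$, neither $\lambda_i$ nor $-\lambda_i$ lies in $\Omega$. This is the first claim.

Now consider a run of consecutive small steps. Along it $D_i=D'$ is constant, and $(\lambda_i,D')<0$ by \eqref{eq step}. For a step of the run and any wall $\lambda$, \eqref{eq step} also gives
\begin{equation}\label{eq monotone}
(\lambda,D')<0\ \text{ and }\ (\lambda,B_k)\leq0\quad\Longrightarrow\quad\lambda<0\text{ on }F_{k+1}.
\end{equation}
The conclusion implies $(\lambda,B_{k+1})\leq0$. So $\lambda_i$ is negative on all later cones $F_j$ of the run, whereas $\lambda_j$ is positive on $F_j$. The walls $\lambda_i$ of one run are therefore distinct. By Lemma \ref{lemma zariski}, the total number of steps is at most $\rho\,(|R(\sE)|+2s(P)+1)$. We conclude by Lemma \ref{lemma orbit}.
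\end{proof}

\begin{proof}[Proof of Theorem \ref{thm main}]
The components of $D=\pi^*\Delta$ are strict transforms of components of $\Delta$ or are $\pi$-exceptional. As $q(H)\geq1$, \eqref{eq fujiki} shows that each of them satisfies $(H,G)\leq d/c_Y$. Both $N$ and $P=D-N$ are effective and supported on these components. By Propositions \ref{prop length} and \ref{prop positive}, the number of steps is at most
\begin{equation}\label{eq final}
C(1+\sigma(Cd)).
\end{equation}
By \eqref{eq sigma} this is at most $C\sqrt d$. The MMP therefore ends with an effective nef divisor. The constant depends only on $\rho$, $M$, $\kappa$, $\iota$ and $c_Y$. For smooth $Y$ we have $\iota=1$ and $\rho\leq b_2(Y)$, so the last assertion follows from Theorem \ref{thm known}.
\end{proof}

\begin{theorem}\label{thm psef}
Let $X$ satisfy $(*)$, let $\Delta$ be a pseudo-effective $\R$-Cartier divisor on $X$, and let $P$ be the positive part of $\pi^*\Delta$. The following are equivalent.
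\begin{enumerate}
\item Some $\Delta$-MMP terminates.
\item The class $P$ is nef on some model of $Y$.
\item The set $S(P)$ is finite.
\item The lengths of all $\Delta$-MMPs are bounded.
\end{enumerate}
These conditions hold unless $P$ is isotropic and spans an irrational ray. In particular, they hold for all pseudo-effective $\Q$-Cartier $\Q$-divisors.
\end{theorem}
\begin{proof}
If $\Delta_k$ is nef, then $D_k=P+N_k$ is nef on $Y_k$. So $0\leq(D_k,N_k)=q(N_k)$, which forces $N_k=0$. Thus (1) implies (2). If $P$ is nef on $Y'$ and $A\in\Lambda$ is ample on $Y'$, then $S(P)\subset S(A)$, which is finite by Proposition \ref{prop count}. So (2) implies (3). Propositions \ref{prop length} and \ref{prop count} show that (3) implies (4). Finally, (4) implies (1) because a further step exists as long as $\Delta_i$ is not nef.

If $q(P)>0$, then (3) holds by local finiteness. If $P$ is a multiple of a rational class, then (3) holds by Proposition \ref{prop count}. When $\Delta$ is rational, so is $P$, because the coefficients of $N$ are determined by the rational linear equations $(N,E)=(D,E)$ for $E\in\sE$.
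\end{proof}

The conditions can fail, see Example \ref{ex log}.

\section{Growth}\label{sec growth}

In this section $X=Y$ is a projective irreducible symplectic manifold and $H$ is a fixed ample divisor. Constants may now depend on $X$ and $H$. By \eqref{eq fujiki}, the degree is a constant multiple of $(H,\cdot)$. Two distinct models are joined by a \emph{flop} if they have small contractions of relative Picard number one onto the same projective variety, compatibly with the markings. Recall that $\ell(d)$ is the maximal length of a $\Delta$-MMP, where $\Delta$ is effective with components of degree at most $d$.

\begin{theorem}\label{thm growth}
Exactly one of the following holds.
\begin{enumerate}
\item The flop graph has finite diameter, and $\ell(d)$ is bounded.
\item The flop graph has infinite diameter, every non-zero isotropic class in $\Lambda$ is nef on only finitely many models, and $\ell(d)\asymp\log d$.
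\item Some non-zero isotropic class in $\Lambda$ is nef on infinitely many models, and $\ell(d)\asymp\sqrt d$.
\end{enumerate}
All three cases occur, and the last one occurs in every even dimension at least four.
\end{theorem}

We begin with the case of movable divisors, where the length can be computed exactly.

\begin{lemma}\label{lemma movable}
If $\Delta\in\Mov$, then every $\Delta$-MMP with extremal steps consists of exactly $s(\Delta)$ flops. If $A$ is ample on a model $X'$, then the distance from $X$ to $X'$ in the flop graph is $s(A)$. For $y\in\Lambda\cap\Mov\cap\Pos$ we have
\begin{equation}\label{eq lower}
\ell\bigl((2n+1)H^{2n-1}\cdot y\bigr)\geq s(y).
\end{equation}
\end{lemma}
\begin{proof}
Here $N=0$, so $D_i=\Delta$ for all $i$ by Lemma \ref{lemma zariski}. The $X_i$ are $\Q$-factorial. A divisorial step would have $X_{i+1}=Z_i$, and then $D_i=D_{i+1}$ would be trivial on the contracted curves. So all steps are flops between models.

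By \eqref{eq monotone} the walls $\lambda_i$ are distinct and positive on $F_0$, so they lie in $S(\Delta)$. Conversely, the two chambers of a flop are separated by exactly one hyperplane $\lambda^\perp$, since their closures share an open piece of a hyperplane. Each wall in $S(\Delta)$ is negative on any chamber whose closure contains $\Delta$. So at least $s(\Delta)$ flops are needed to reach such a chamber. This proves the first two claims.

By local finiteness, a class $y$ as in the statement is nef and big on some model. By Kawamata--Viehweg vanishing, $h^0(jy)$ is given for $j\geq1$ by a polynomial of degree $2n$. Hence $|jy|$ contains a divisor $G$ for some $1\leq j\leq2n+1$. Taking $\Delta=\eps G$ gives \eqref{eq lower}.
\end{proof}

Note that the pairs $(X,\eps G)$ that give our lower bounds are klt for small $\eps$. We call a wall \emph{inner} if it takes both signs on $\Mov$. For $y\in\Mov$ the set $S(y)$ consists of inner walls.

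\begin{lemma}\label{lemma cusp}
Let $e\in\Lambda\cap\Posb$ be primitive and isotropic, and consider the horoball
\[
U_e:=\{x\in\Pos\mid q(x)>M(x,e)^2\}.
\]
\begin{enumerate}
\item A wall that is positive at $e$ is positive on $U_e$.
\item If $e\notin\Mov$, then a pencil of inner walls with direction $e$ has at most $2M+1$ elements.
\item If $e\in\Mov$, then $e$ is nef on infinitely many models if and only if it is orthogonal to infinitely many inner walls.
\end{enumerate}
\end{lemma}
\begin{proof}
Let $x\in\Pos$ be normalized by $(x,e)=1$. For a wall $\mu$ with $(\mu,e)\neq0$ put $\bar\mu:=\mu/(\mu,e)$. Then $x-\bar\mu$ lies in the negative semi-definite space $e^\perp$, so
\begin{equation}\label{eq cusp}
0\geq q(x-\bar\mu)\geq q(x)-2(x,\bar\mu)-M.
\end{equation}
This gives (1).

For (2), choose a root $r$ with $(r,e)<0$. If $\lambda+ke$ is an inner wall of the pencil, it vanishes at some $x\in\Mov\cap\Pos$ with $(x,e)=1$. Then $(x,\bar r)\leq0$, so $q(x-\bar r)\geq-M$ by \eqref{eq cusp}. The Cauchy--Schwarz inequality on $e^\perp$ gives $|k+(\lambda,\bar r)|=|(\lambda,x-\bar r)|\leq M$.

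For (3), note that a wall separating two models on which $e$ is nef is inner and vanishes at $e$. Finitely many such walls can distinguish only finitely many models. Conversely, let $\lambda$ be an inner wall with $(\lambda,e)=0$. Choose points $x_\pm$ in chambers of $\Mov$ with $\pm(\lambda,x_\pm)>0$. For $t\gg0$ we have $x_\pm+te\in U_e\cap\Mov$. By (1), every wall has a constant non-zero sign on each of these two half-lines. So they lie in the ample cones of two models on which $e$ is nef, and $\lambda$ separates these models. If there are only finitely many such models, then there are only finitely many such $\lambda$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm growth}]
We show that each of the three geometric conditions implies the stated growth. As the conditions cover all possibilities and the growth rates differ, exactly one case holds.

\smallskip
\emph{Case} (1). Let $y\in\Mov$. Every finite subset of $S(y)$ is contained in $S(A)$ for a nearby class $A$ that is ample on some model. By Lemma \ref{lemma movable}, $s(y)$ is at most the diameter. So $\sigma$ is bounded, and so is $\ell$ by \eqref{eq final}.

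\smallskip
\emph{Case} (2), \emph{upper bound}. An isotropic vector of $\Pi$ spans an extremal ray of $\Pi$. By Theorem \ref{thm known}\eqref{k cone}, the primitive isotropic vectors of $\Mov$ therefore form finitely many $\Gamma_0$-orbits. By Lemma \ref{lemma cusp}(2) and (3), the pencils of inner walls have bounded size. Proposition \ref{prop count} then gives $\sigma(d)\leq C\log(2d)$, and we conclude by \eqref{eq final}.

\smallskip
\emph{Case} (2), \emph{lower bound}. We first check that the inner walls form finitely many $\Gamma_0$-orbits. Each has a translate $\lambda$ vanishing somewhere on $\Pi\cap\Pos$, and after a change of sign $(\lambda,H)>0$. Let $y_1,\dots,y_l\in\Lambda$ generate $\Pi$. Either $\lambda\in S(y_j)$ for some $j$, or $\lambda\geq0$ on $\Pi$. In the second case $\lambda$ vanishes on a sum of distinct $y_j$ that lies in $\Pos$. Both cases leave finitely many walls.

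Now we use a nesting argument familiar from group actions on cube complexes \cite{Sag}. As the diameter is infinite, $s(A)$ is unbounded when $A\in\Lambda$ runs through the ample classes of the models. So for some $A$ the set $S(A)$ contains two distinct walls $\lambda$ and $g\lambda$, with $g\in\Gamma_0$, that are congruent modulo $m\Lambda$. By Lemma \ref{lemma congruence}, their hyperplanes do not meet in $\Pos$. Exchanging the two walls if necessary, we may assume that the segment from $H$ to $A$ meets $\lambda^\perp$ first.

Put $V:=\{x\in\Pos\mid(\lambda,x)<0\}$. The connected set $(g\lambda)^\perp\cap\Pos$ lies in $V$, and the segment from $H$ to any point of $gV$ passes through it. Hence $gV\subsetneq V$, and so $V\supsetneq gV\supsetneq g^2V\supsetneq\cdots$. Since $H\notin\overline V$ and $g^kA\in g^kV$, the walls $\lambda,g\lambda,\dots,g^k\lambda$ are distinct elements of $S(g^kA)$. The degree of $g^kA$ grows at most exponentially in $k$. So \eqref{eq lower} gives $\ell(d)\geq C^{-1}\log d$ for large $d$.

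\smallskip
\emph{Case} (3). The upper bound is Theorem \ref{thm main}. Let $e\in\Mov$ be primitive, isotropic and nef on infinitely many models. By Lemma \ref{lemma cusp}(3), infinitely many inner walls lie in $e^\perp$. They have finitely many images in the negative definite lattice $(\Lambda\cap e^\perp)/\Z e$. So there is a wall $\lambda\in e^\perp$ such that $\lambda+ke$ is an inner wall for infinitely many $k$.

It follows that $\lambda$ is unbounded on $\{x\in\Mov\mid(x,e)=1\}$. By Lemma \ref{lemma root}, every root orthogonal to $e$ is bounded on this set. Thus $\lambda$ is not in the span of $e$ and these roots. Choose $v\in\Lambda$ orthogonal to this span with $(\lambda,v)<0$, and put
\[
y_k:=H+kv+ck^2e\qquad(k\geq1),
\]
where $c$ is a large integer. We have $(y_k,e)=(H,e)$ and
\[
q(y_k)=q(H)+2k(H,v)+k^2\bigl(q(v)+2c(H,e)\bigr).
\]
So for a suitable $c$ all the $y_k$ lie in $U_e$. A root $r$ with $(r,e)>0$ is positive at $y_k$ by Lemma \ref{lemma cusp}(1). A root with $(r,e)=0$ has $(r,y_k)=(r,H)>0$. Hence $y_k\in\Lambda\cap\Mov\cap\Pos$, and its degree is $O(k^2)$.

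By Theorem \ref{thm known}\eqref{k eichler}, the classes
\begin{equation}\label{eq translates}
\mu_j:=T_{e,-j\kappa\lambda}(\lambda)=\lambda+j\kappa q(\lambda)e\qquad(j\in\Z)
\end{equation}
are walls. The numbers $(\mu_j,H)$ form a non-constant arithmetic progression, and $(\mu_j,y_k)=(\mu_j,H)+k(\lambda,v)$. So $\mu_j\in S(y_k)$ whenever $0<(\mu_j,H)<k|(\lambda,v)|$. This shows that $s(y_k)\geq C^{-1}k-1$. By \eqref{eq lower} we get $\ell(d)\geq C^{-1}\sqrt d$ for large $d$.

\smallskip
Manifolds of Picard number one belong to case (1). The other two cases are realized by the examples below.
\end{proof}

\begin{example}\label{ex log}
Let $X$ be the variety of lines on a very general cubic fourfold containing a cubic scroll. Hassett and Tschinkel \cite{HT} showed that $\rho=2$, that $\Lambda$ has no non-zero isotropic vector, and that $\Mov=\Posb$ is divided into an infinite chain of chambers with rational boundary rays. So $X$ belongs to case (2). A class $\Delta$ on a boundary ray of $\Posb$ is pseudo-effective and nef on no model. By Theorem \ref{thm psef}, no $\Delta$-MMP terminates.
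\end{example}

\begin{example}
Let $n\geq2$, and let $S$ be a projective K3 surface with a smooth rational curve $B$. Write $H^2(S^{[n]},\Z)=H^2(S,\Z)\oplus\Z\delta$, where $2\delta$ is the class of the Hilbert--Chow divisor. The lines in $B^{[n]}\cong\mathbb P^n$ are dual to a multiple of $\lambda:=2B-\delta$. This class is a wall \cite[Theorem 5.7]{BM}, and $q(\lambda)=-2(n+3)$.

Choose a hyperbolic plane $U\subset H^2(S,\Z)$ orthogonal to $B$. By \cite{Huy} there is a projective deformation $X$ of $S^{[n]}$ with $\Lambda=U\oplus\Z\lambda$, and $\lambda$ is a wall on $X$ by \cite[Theorem 1.3]{Mon}. Let $e\in U\cap\Posb$ be primitive and isotropic. Then $\Lambda\cap e^\perp=\Z e\oplus\Z\lambda$, so its non-isotropic vectors have square at most $-2(n+3)$.

Reflecting $e$ in a root that is negative on it decreases the positive integer $(H,e)$. So after applying an element of $W$ to $e$ and $\lambda$, we may assume that $e\in\Mov$. Roots on $X$ have square $-2$ or $2-2n$ by \cite[Theorem 1.2]{Mar13}, so none is orthogonal to $e$. By Lemma \ref{lemma cusp}(1), the open set $U_e$ lies in $\Mov$. Each of the walls \eqref{eq translates} vanishes somewhere on $U_e$, as one sees by adding a large multiple of $e$ to a point of $\mu_j^\perp\cap\Pos$. These walls are therefore inner. By Lemma \ref{lemma cusp}(3), $X$ belongs to case (3), and the bound of Theorem \ref{thm main} is attained up to a constant in dimension $2n$.
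\end{example}

\begin{thebibliography}{EFGMS25}

\bibitem[ASV25]{ASV} E.~Amerik, A.~Soldatenkov, M.~Verbitsky, \emph{Birational geometry of hyperk\"ahler manifolds and the Hu--Yau conjecture}, arXiv:2510.24454.

\bibitem[AV15]{AV15} E.~Amerik, M.~Verbitsky, \emph{Rational curves on hyperk\"ahler manifolds}, Int. Math. Res. Not. (2015), 13009--13045.

\bibitem[AV17]{AV17} E.~Amerik, M.~Verbitsky, \emph{Morrison--Kawamata cone conjecture for hyperk\"ahler manifolds}, Ann. Sci. \'Ec. Norm. Sup\'er. \textbf{50} (2017), 973--993.

\bibitem[AV20]{AV20} E.~Amerik, M.~Verbitsky, \emph{Collections of orbits of hyperplane type in homogeneous spaces, homogeneous dynamics, and hyperk\"ahler geometry}, Int. Math. Res. Not. (2020), 25--38.

\bibitem[BL22]{BL} B.~Bakker, C.~Lehn, \emph{The global moduli theory of symplectic varieties}, J. Reine Angew. Math. \textbf{790} (2022), 223--265.

\bibitem[BM14]{BM} A.~Bayer, E.~Macr\`i, \emph{MMP for moduli of sheaves on K3s via wall-crossing: nef and movable cones, Lagrangian fibrations}, Invent. Math. \textbf{198} (2014), 505--590.

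\bibitem[BCHM10]{BCHM} C.~Birkar, P.~Cascini, C.~Hacon, J.~M\textsuperscript{c}Kernan, \emph{Existence of minimal models for varieties of log general type}, J. Amer. Math. Soc. \textbf{23} (2010), 405--468.

\bibitem[Bou04]{Bou} S.~Boucksom, \emph{Divisorial Zariski decompositions on compact complex manifolds}, Ann. Sci. \'Ec. Norm. Sup\'er. \textbf{37} (2004), 45--76.

\bibitem[DRTX24]{DRTX} F.~A.~Denisi, \'A.~D.~R\'ios Ortiz, N.~Tsakanikas, Z.~Xie, \emph{MMP for Enriques pairs and singular Enriques varieties}, arXiv:2409.12054.

\bibitem[EFGMS25]{EFGMS} P.~Engel, S.~Filipazzi, F.~Greer, M.~Mauri, R.~Svaldi, \emph{Boundedness of some fibered K-trivial varieties}, arXiv:2507.00973.

\bibitem[EM26]{EM} P.~Engel, M.~Mauri, \emph{Hyperk\"ahler SYZ conjecture}, arXiv:2610.12277.

\bibitem[HLZ25]{HLZ} J.~Han, J.~Liu, Z.~Zhuang, \emph{Effective termination of general type MMPs in dimension at most five}, preprint, 2025.

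\bibitem[Has26]{Has} K.~Hashizume, \emph{Full termination of MMP for klt pairs with big boundaries}, arXiv:2609.33679.

\bibitem[HT10]{HT} B.~Hassett, Y.~Tschinkel, \emph{Flops on holomorphic symplectic fourfolds and determinantal cubic hypersurfaces}, J. Inst. Math. Jussieu \textbf{9} (2010), 125--153.

\bibitem[HH26]{HH} Z.~Hu, Z.~Huang, \emph{Termination and finiteness of log canonical MMPs with an ample divisor in the boundary}, arXiv:2612.37599.

\bibitem[Huy99]{Huy} D.~Huybrechts, \emph{Compact hyperk\"ahler manifolds: basic results}, Invent. Math. \textbf{135} (1999), 63--113; erratum, ibid. \textbf{152} (2003), 209--212.

\bibitem[KMPP19]{KMPP} M.~Kapustka, G.~Mongardi, G.~Pacienza, P.~Pokora, \emph{On the Boucksom--Zariski decomposition for irreducible symplectic varieties and bounded negativity}, arXiv:1911.03367.

\bibitem[KM98]{KM} J.~Koll\'ar, S.~Mori, \emph{Birational geometry of algebraic varieties}, Cambridge University Press, 1998.

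\bibitem[Lan26]{Lan} A.~Landi, \emph{Minimal log discrepancies are lower semicontinuous and bounded}, arXiv:2611.30971.

\bibitem[LMP22a]{LMPa} C.~Lehn, G.~Mongardi, G.~Pacienza, \emph{The Morrison--Kawamata cone conjecture for singular symplectic varieties}, arXiv:2207.14754.

\bibitem[LMP22b]{LMPb} C.~Lehn, G.~Mongardi, G.~Pacienza, \emph{Footnotes to the birational geometry of primitive symplectic varieties}, arXiv:2210.12451.

\bibitem[LP14]{LP} C.~Lehn, G.~Pacienza, \emph{On the log minimal model program for irreducible symplectic varieties}, arXiv:1405.5649.

\bibitem[Mar11]{Mar11} E.~Markman, \emph{A survey of Torelli and monodromy results for holomorphic-symplectic varieties}, in: Complex and differential geometry, Springer Proc. Math. \textbf{8} (2011), 257--322.

\bibitem[Mar13]{Mar13} E.~Markman, \emph{Prime exceptional divisors on holomorphic symplectic varieties and monodromy reflections}, Kyoto J. Math. \textbf{53} (2013), 345--403.

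\bibitem[MY15]{MY} E.~Markman, K.~Yoshioka, \emph{A proof of the Kawamata--Morrison cone conjecture for holomorphic symplectic varieties of $K3^{[n]}$ or generalized Kummer deformation type}, Int. Math. Res. Not. (2015), 13563--13574.

\bibitem[MZ09]{MZ} D.~Matsushita, D.-Q.~Zhang, \emph{Zariski F-decomposition and Lagrangian fibration on hyperk\"ahler manifolds}, arXiv:0907.5311.

\bibitem[Mon15]{Mon} G.~Mongardi, \emph{A note on the K\"ahler and Mori cones of hyperk\"ahler manifolds}, Asian J. Math. \textbf{19} (2015), 583--591.

\bibitem[Nam06]{Nam} Y.~Namikawa, \emph{On deformations of $\Q$-factorial symplectic varieties}, J. Reine Angew. Math. \textbf{599} (2006), 97--110.

\bibitem[OAI26]{OAI} OpenAI, \emph{The strong hyperk\"ahler SYZ conjecture}, preprint, 2026.

\bibitem[Sag95]{Sag} M.~Sageev, \emph{Ends of group pairs and non-positively curved cube complexes}, Proc. London Math. Soc. \textbf{71} (1995), 585--617.

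\bibitem[Sho04]{Sho} V.~V.~Shokurov, \emph{Letters of a bi-rationalist V. Minimal log discrepancies and termination of log flips}, Proc. Steklov Inst. Math. \textbf{246} (2004), 315--336.

\end{thebibliography}

\end{document}
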